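\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\thetable}{\Alph{table}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\uu}{\mathfrak u}
\newcommand{\ee}{\mathfrak e}
\newcommand{\ft}{\mathfrak t}
\newcommand{\op}{\operatorname}
\newcommand{\ad}{\op{ad}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{The non-fibered geometries of dimension 7}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We list the $7$-dimensional Thurston geometries whose isotropy representation is irreducible or trivial. Four have irreducible isotropy. Those with trivial isotropy make up $199$ isolated geometries and $30$ countably infinite families. The proof determines all simply-connected, completely solvable Lie groups of dimension $7$ that admit a lattice. We also show that the same classification problem in unrestricted dimension contains every Diophantine equation over $\Q$.
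\end{abstract}

\tableofcontents

\section{Introduction}

A Thurston geometry is a simply-connected homogeneous space $M=G/G_p$ with compact stabilizers, which has a quotient manifold of finite volume and whose group cannot be enlarged. Thurston \cite{thurston} listed these spaces in dimension $3$, Filipkiewicz \cite{filipk} in dimension $4$, and Geng \cite{geng1,geng2,geng3} in dimension $5$. Geng calls a geometry non-fibered when $G_p$ acts irreducibly or trivially on $T_pM$. His list \cite[Thm.~1.1]{geng2} has five geometries of the first kind, and nine geometries and one infinite family of the second.

In \cite[\S1]{geng1}, trivial isotropy is named as an obstacle in dimension $7$ and above, because the argument passes through a classification of solvable Lie algebras. The $7$-dimensional solvable algebras have since been tabulated, in $939$ families \cite{le}, but the tables do not say which groups have lattices. The closest work we know on that question concerns dimension at most $6$ \cite{bock,consolemacri}.

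We do not use those tables. A lattice makes a Galois group act on the roots of the Lie algebra, and imposing this symmetry from the start leaves few enough cases to treat by hand. We do use the classification of nilpotent Lie algebras, due in dimension $7$ to Gong \cite{gong}.

\begin{thm}[\textbf{The non-fibered geometries of dimension 7}]\label{thm:main}
Let $M=G/G_p$ be a maximal model geometry of dimension $7$.
\begin{enumerate}
\item[(i)] If the isotropy is irreducible, then $M$ is $\mathbb E^7$, $S^7$, $\mathbb H^7$, or the Berger space $\op{SO}(5)/\op{SO}(3)$.
\item[(ii)] If the isotropy is trivial, then $M=G$ is the simply-connected group of one of the following Lie algebras:
\begin{enumerate}
\item[(a)] an unmarked entry of Tables \ref{A}--\ref{D} ($62$ isolated algebras and $22$ families);
\item[(b)] $\mathfrak l\oplus\R$, where $\mathfrak l$ is one of the $17$ indecomposable nilpotent algebras of dimension $6$ that are not in Table \ref{E};
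\item[(c)] one of the $120$ isolated algebras of Gong's list that are not in Table \ref{E};
\item[(d)] a member with $I(\lambda)\in\Q$ of one of the eight families of Table \ref{F} other than $147E_1$, except for $147E(\frac12)$ and $1357QRS_1(-1)$.
\end{enumerate}
\end{enumerate}
Conversely, each of these is a maximal model geometry, and each family is countably infinite. The only isomorphisms among them are the changes of parameter in Prop.~\ref{prop:solv}(iii) and Thm.~\ref{thm:gong}.
\end{thm}

Part (i) is a short deduction from Wolf's work \cite{wolf}; the new content is part (ii).

\begin{rmk}
The geometries in (ii) are sorted by the codimension $v$ of a Cartan subalgebra. With the grouping into families used in our tables, the counts are as follows.
\begin{center}
\begin{tabular}{l|cccccc|c}
$v$&0&2&3&4&5&6&total\\\hline
isolated&137&30&1&28&0&3&199\\
families&8&0&5&9&3&5&30
\end{tabular}
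\end{center}
The family C10 has an unexpected lattice condition. Its structure constants are linear in a parameter $\mu$, and for $\mu\ne0$ it gives a model geometry exactly when $\mu^2$ is rational and $\mu$ is not.
\end{rmk}

One would like such a list in every dimension. Our second result is an obstruction. The \emph{pattern} of a geometry $G/\{1\}$ is the discrete part of its multiplication table: the weights of a maximal torus of derivations, their multiplicities, and the pairs of weight spaces with nonzero bracket (Defn.~\ref{defn:pattern}).

\begin{thm}[\textbf{Arbitrary dimension}]\label{thm:univ}
~
\begin{enumerate}
\item[(i)] From any $f\in\Z[T_1,\dots,T_m]$ one can compute finitely many patterns such that the maximal model geometries with trivial isotropy and one of these patterns are in bijection with the zeros of $f$ in $\Q^m$.
\item[(ii)] No algorithm decides whether a given pattern belongs to a maximal model geometry with trivial isotropy.
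\end{enumerate}
\end{thm}

Part (ii) relies on the recent preprints \cite{openai,bb} on Hilbert's tenth problem over $\Q$; part (i) and Thm.~\ref{thm:main} do not. We do not classify the fibered geometries of dimension $7$, and Thm.~\ref{thm:univ} does not rule out a list in dimension $8$.

Section \ref{sec:back} gives background, and Section \ref{sec:irr} treats irreducible isotropy. Sections \ref{sec:solv} and \ref{sec:nil} treat trivial isotropy for non-nilpotent and nilpotent groups. Section \ref{sec:univ} proves Thm.~\ref{thm:univ}.

\section{General background: geometries and lattices}\label{sec:back}

\begin{defn}[\textbf{Geometries}, after \cite{thurston,filipk,geng2}]
A \emph{geometry} is a simply-connected manifold $M$ with a faithful transitive action of a connected Lie group $G$ whose stabilizers are compact. It is a \emph{model geometry} if some lattice in $G$ acts freely. It is \emph{maximal} if no larger group makes $M$ a geometry.
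\end{defn}

The stabilizer is connected and acts faithfully on $T_pM$. So a model geometry with trivial isotropy is just a simply-connected Lie group with a lattice. Such a group is unimodular. A solvable Lie algebra is \emph{completely solvable} if every $\ad x$ has real eigenvalues. We use three known results.

\begin{thm}\label{thm:tools}
Let $G$ be a simply-connected solvable Lie group.
\begin{enumerate}
\item[(i)] (Malcev; \cite[Thm.~2.12]{rag}.) Suppose $G$ is nilpotent. The logarithms of a lattice in $G$ generate an additive lattice in $\g$, whose $\Q$-span is a rational form of $\g$. Conversely, the exponentials of an additive lattice contained in a rational form generate a lattice in $G$.
\item[(ii)] (Mostow \cite{mostow}.) A lattice in $G$ meets the nilradical $N$ in a lattice and projects to a lattice in $G/N$.
\item[(iii)] (Gordon--Wilson \cite[Thm.~4.3]{gw}.) If $G$ is unimodular and completely solvable, then for each left-invariant metric $(\op{Isom}G)^0=G\rtimes C$, with $C\subseteq\op{Aut}G$ compact and connected.
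\end{enumerate}
\end{thm}

Call $\g$ \emph{circle-free} if $\op{Aut}\g$ contains no circle subgroup. The next statement isolates the maximality argument of \cite[Ch.~6]{filipk} and \cite[\S5.5]{geng2}.

\begin{prop}[\textbf{Test for maximality}]\label{prop:max}
For a simply-connected Lie group $G$ with a lattice, the following are equivalent, and they imply that $G$ is completely solvable:
(a) $G/\{1\}$ is maximal; (b) $\g$ is circle-free; (c) every derivation of $\g$ has real eigenvalues.
\end{prop}

\begin{proof}
A circle of automorphisms gives the larger group $G\rtimes S^1$, so (a) implies (b).

Given a derivation, the operator acting by $i\op{Im}\lambda$ on each generalized $\lambda$-eigenspace is again a real derivation. The closure of its one-parameter group is a compact torus. So (b) implies (c).

Assume (c). A nonzero real semisimple algebra has an element with a non-real adjoint eigenvalue, so $\g$ is solvable, and hence completely solvable. The group of any larger geometry preserves a left-invariant metric on $G$. By (c) the group $C$ in Thm.~\ref{thm:tools}(iii) is trivial, which gives (a).
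\end{proof}

\section{The case of irreducible isotropy}\label{sec:irr}

\begin{proof}[Proof of Thm.~\ref{thm:main}(i)]
An irreducible real representation of dimension $7$ is absolutely irreducible and is not a proper tensor product. So $G_p$ is simple, and it is $\op{SO}(7)$, $G_2$ or $\op{SO}(3)$. The first two groups are transitive on $2$-planes and force constant curvature.

In the last case $\dim G=10$. By \cite[Thm.~1.1]{wolf}, an isotropy irreducible space is symmetric or has a compact simple group. An isotropy irreducible symmetric space of dimension $7$ has constant curvature. Otherwise $\g=\mathfrak{so}_5$. The stabilizer is then the $\op{SO}(3)$ acting irreducibly on $\R^5$, since the other $3$-dimensional simple subalgebras have nonzero centralizer. This is the Berger space.

The spaces of constant curvature have the largest possible isotropy, and they have compact quotients \cite{borel}. The Berger space is compact. It is maximal by \cite[Thm.~17.1]{wolf}, which says that the only simply-connected non-Euclidean isotropy irreducible spaces with a larger connected isometry group are $G_2/\op{SU}(3)$ and $\op{Spin}(7)/G_2$.
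\end{proof}

\section{The case of trivial isotropy: non-nilpotent groups}\label{sec:solv}

\paragraph{Overview.}
By Prop.~\ref{prop:max}, the non-nilpotent part of Thm.~\ref{thm:main} follows from the next statement.

\begin{prop}[\textbf{Completely solvable groups with lattices}]\label{prop:solv}
~
\begin{enumerate}
\item[(i)] A simply-connected, completely solvable, non-nilpotent group of dimension $7$ has a lattice if and only if its Lie algebra appears in Tables \ref{A}--\ref{D}.
\item[(ii)] An entry is circle-free if and only if it is unmarked.
\item[(iii)] Different entries are non-isomorphic, apart from these changes of parameter within a family: scaling the vector of eigenvalues by a nonzero real number, replacing $(a,a')$ by another basis of the same plane, and permuting coordinates. In B16 and D2 the roles of $s$ and $t$ may not be exchanged. In D6 the permutation must respect the partition $\{1,2\},\{3,4\}$.
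\end{enumerate}
\end{prop}

\paragraph{Roadmap.}
Section \ref{sec:tables} contains the tables, and Section \ref{sec:arith} the arithmetic tools. Section \ref{sec:cand} shows that the tables are complete, and Section \ref{sec:latt} constructs the lattices. Section \ref{sec:dist} proves (ii) and (iii).

\subsection{Notations and tables}\label{sec:tables}

A nilpotent algebra with basis $x_1,x_2,\dots$ is written as a tuple. A term $c\,ij$ in position $k$ means that $x_k$ has coefficient $c$ in $[x_i,x_j]$. Thus $\n_3=(0,0,12)$, $\n_3\oplus\R=(0,0,12,0)$ and $\n_4=(0,0,12,13)$. The dual basis is $\xi_1,\xi_2,\dots$, and $\g^k$ is the lower central series, with $\g^2=[\g,\g]$. The operator $R_{ij}$ sends $x_i\mapsto x_j\mapsto-x_i$ and kills the other basis vectors. A Jordan block of size $m$ and eigenvalue $s$ is $J_m(s)$. Brackets that are not listed are zero.

Let $\g$ be completely solvable, with Cartan subalgebra $\h$. Its decomposition into generalized root spaces is
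\[
\g=\h\oplus V,\qquad V=\bigoplus_{\alpha\ne0}\g_\alpha,\qquad v=\dim V.
\]
The Cartan subalgebras of a solvable algebra are conjugate, so this decomposition is an invariant. Extended by zero on $V$, the roots are the nonzero weights of the adjoint representation of $\g$. Their common kernel is the nilradical $\n$. Put $r=\dim\g/\n$.

The parameters lie in the following countable sets.
\begin{itemize}
\item $L$ is the set of $s>0$ with $2\cosh s\in\Z$.
\item $L_d$ is the set of $a\in(\R\setminus0)^d$ with $\sum a_i=0$ and $\prod(T-e^{a_i})\in\Z[T]$.
\item $L_{d,2}$ is the set of linearly independent pairs $a,a'\in L_d$ for which the multiset of the $d$ points $(e^{a_i},e^{a'_i})$ is stable under $\op{Gal}(\overline\Q/\Q)$.
\item $L_4'$ is the set of $a\in L_4$ with $a_1+a_2\neq0$ for which $(T-e^{a_1})(T-e^{a_2})$ and $(T-e^{a_3})(T-e^{a_4})$ are conjugate polynomials over a real quadratic field.
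\end{itemize}

In Table \ref{A}, $V=\spn{e_1,e_2}$, and for $x\in\h$
\[
[x,e_1]=\alpha(x)e_1,\qquad [x,e_2]=-\alpha(x)e_2,\qquad [e_1,e_2]=z.
\]

\begin{table}[htbp]\centering\small
\caption{$v=2$. Each listed $\alpha$ is one entry, and $\circ$ marks an entry. The flag is used in the proof.}\label{A}
\begin{tabular}{llll}
$\h$&flag in $\h/\h^2$&$\alpha$ for $z=0$&$z\ne0$ and its $\alpha$\\\hline
$(0,0,0,0,0)$&&$\xi_1^\circ$&$x_2$: $\xi_1^\circ$\\
$(0,0,12,0,0)$&$\spn{x_4,x_5}$&$\xi_1^\circ,\xi_5^\circ$&$x_3$: $\xi_1^\circ,\xi_5^\circ$;\quad $x_4$: $\xi_1,\xi_5^\circ$\\
$(0,0,12,13,0)$&$\spn{x_5}\subset\spn{x_2,x_5}$&$\xi_1,\xi_2,\xi_5$&$x_4$: $\xi_1,\xi_2,\xi_5$;\quad $x_5$: $\xi_1,\xi_2$\\
$(0,0,0,0,12+34)$&&$\xi_1^\circ$&$x_5$: $\xi_1^\circ$\\
$(0,0,12,0,13+24)$&$\spn{x_4}\subset\spn{x_2,x_4}$&$\xi_1,\xi_2,\xi_4$&$x_5$: $\xi_1,\xi_2,\xi_4$\\
$(0,0,12,13,14+23)$&$\spn{x_2}$&$\xi_1,\xi_2$&$x_5$: $\xi_1,\xi_2$\\
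$(0,0,12,13,14)$&$\spn{x_2}$&$\xi_1,\xi_2$&$x_5$: $\xi_1,\xi_2$\\
$(0,0,0,12,13)$&$\spn{x_2,x_3}$&$\xi_1^\circ,\xi_2$&$x_4$: $\xi_1,\xi_2,\xi_3$\\
$(0,0,12,13,23)$&&$\xi_1$&$x_4$: $\xi_1,\xi_2$
\end{tabular}
\end{table}

In Table \ref{B}, $\h$ acts diagonally on $V=\spn{e_1,\dots,e_v}$. The symbol $x_i\mapsto a$ means that $x_i$ acts by $\op{diag}(a)$. The word ``full'' means that the named vectors act by a basis of the traceless diagonal matrices. The other $x_i$ act by zero. A row with two choices of $\h$ stands for two entries or two families.

\begin{table}[htbp]\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\caption{$v=3,4,5$, with $\h$ acting diagonally. Here $s,t>0$.}\label{B}
\begin{tabular}{llllll}
&$\h$&action&brackets in $V$&condition&marked\\\hline
B1&$\R^4$&$x_1\mapsto a$&&$a\in L_3$&always\\
B2&$\n_3\oplus\R$&$x_4\mapsto a$&&$a\in L_3$&always\\
B3&$\n_3\oplus\R$&$x_1\mapsto a$&&$a\in L_3$&\\
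B4&$\n_4$&$x_1\mapsto a$&&$a\in L_3$&\\
B5&$\n_4$&$x_2\mapsto a$&&$a\in L_3$&\\
B6&$\R^4$&$x_1,x_2$ full&&&always\\
B7&$\n_3\oplus\R$&$x_1,x_2$ full&&&\\
B8&$\n_3\oplus\R$&$x_1,x_4$ full, $x_4\mapsto a$&&$a\in L_3$&\\
B9&$\n_4$&$x_1,x_2$ full, $x_2\mapsto a$&&$a\in L_3$&\\\hline
B10&$\R^3$&$x_1\mapsto a$&&$a\in L_4$&always\\
B11&$\n_3$&$x_1\mapsto a$&&$a\in L_4$&if two $a_i$ agree\\
B12&$\R^3$, $\n_3$&$x_1\mapsto a$, $x_2\mapsto a'$&&$(a,a')\in L_{4,2}$&\\
B13&$\R^3$&$x_1,x_2,x_3$ full&&&\\
B14&$\R^3$, $\n_3$&$x_1\mapsto(1,-1,0,0)$,&$[e_1,e_2]=x_3$&&\\
&&$x_2\mapsto(0,0,1,-1)$&&&\\
B15&$\R^3$, $\n_3$&as in B14&$[e_1,e_2]=[e_3,e_4]=x_3$&&\\
B16&$\R^3$, $\n_3$&$x_1\mapsto(s,-s,t,-t)$&$[e_1,e_2]=x_3$&$s,t\in L$&\\
B17&$\R^3$, $\n_3$&as in B16&$[e_1,e_2]=[e_3,e_4]=x_3$&$(s,-s,t,-t)\in L_4$&if $s=t$\\
B18&$\R^3$&as in B16&$[e_1,e_2]=x_2$, $[e_3,e_4]=x_3$&$(s,-s,t,-t)\in L_4$&\\
B19&$\R^3$&$x_1\mapsto(1,-1,1,-1)$&$[e_1,e_2]=x_2$,&&\\
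&&&$[e_1,e_4]=[e_3,e_2]=x_3$&&\\
B20&$\R^3$&as in B19&B19 and $[e_3,e_4]=-x_2$&&always\\\hline
B21&$\R^2$&$x_1\mapsto a$&&$a\in L_5$&\\
B22&$\R^2$&$x_1\mapsto a$, $x_2\mapsto a'$&&$(a,a')\in L_{5,2}$&\\
B23&$\R^2$&$x_1\mapsto(s,-s,a)$&$[e_1,e_2]=x_2$&$s\in L$, $a\in L_3$&
\end{tabular}
\end{table}

In Table \ref{C}, $V$ is the sum of $P=\spn{p_1,p_2}$ and $Q=\spn{q_1,q_2}$. We have $[p_i,q_j]=b_{ij}$ with $b_{22}=0$, and for $x\in\h$
\begin{align*}
[x,p_1]&=\alpha(x)p_1+\nu(x)p_2,&[x,p_2]&=\alpha(x)p_2,\\
[x,q_1]&=-\alpha(x)q_1+\nu'(x)q_2,&[x,q_2]&=-\alpha(x)q_2.
\end{align*}

\begin{table}[htbp]\centering\small
\caption{$v=4$, with Jordan blocks. Each listed $\alpha$ is one entry, and $\circ$ marks an entry. In C10, either $\mu=0$, or $\mu>0$ is irrational and $\mu^2\in\Q$.}\label{C}
\begin{tabular}{llll|llll}
\multicolumn{4}{c|}{$\nu=\nu'=\xi_1$}&\multicolumn{4}{c}{$\nu=\xi_1$, $\nu'=\xi_2$}\\
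&$\h$&$b_{11},b_{21},b_{12}$&$\alpha$&&$\h$&$b_{11},b_{21},b_{12}$&$\alpha$\\\hline
C1&$\R^3$&$0,0,0$&$\xi_1^\circ,\ \xi_2$&C11&$\R^3$&$0,0,0$&$\xi_1+\xi_2,\ \xi_3$\\
C2&$\R^3$&$x_3,0,0$&$\xi_1,\ \xi_2$&C12&$\R^3$&$x_3,0,0$&$\xi_1+\xi_2$\\
C3&$\R^3$&$x_1,0,0$&$\xi_2$&C13&$\R^3$&$x_1-x_2,0,0$&$\xi_1+\xi_2,\ \xi_3$\\
C4&$\R^3$&$0,x_3,-x_3$&$\xi_1,\ \xi_2$&C14&$\n_3$&$0,0,0$&$\xi_1+\xi_2$\\
C5&$\R^3$&$x_2,x_3,-x_3$&$\xi_1$&C15&$\n_3$&$x_3,0,0$&$\xi_1+\xi_2$\\
C6&$\R^3$&$x_1,x_3,-x_3$&$\xi_2$&C16&$\n_3$&$x_1-x_2,-x_3,-x_3$&$\xi_1+\xi_2$\\
C7&$\n_3$&$0,0,0$&$\xi_1,\ \xi_2$&&&&\\
C8&$\n_3$&$x_3,0,0$&$\xi_1,\ \xi_2$&&&&\\
C9&$\n_3$&$0,x_3,-x_3$&$\xi_1,\ \xi_2$&&&&\\
C10&$\n_3$&$x_2,\frac{1+\mu}2x_3,\frac{1-\mu}2x_3$&$\xi_1$&&&&
\end{tabular}
\end{table}

In Table \ref{D}, $\g=\n\rtimes_D\R$, and the derivation $D$ is given on generators. The brackets of $\n_3\oplus\n_3$ are $[e_1,e_2]=e_5$ and $[e_3,e_4]=e_6$.

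\begin{table}[htbp]\centering\small
\caption{$v=6$. The algebra $\n$ in D5 is free $2$-step nilpotent.}\label{D}
\begin{tabular}{lllll}
&$\n$&$D$&condition&marked\\\hline
D1&$\R^6$&$\op{diag}(a)$&$a\in L_6$&if two $a_i$ agree\\
D2&$\R^6$&$J_2(s)\oplus J_2(-s)\oplus\op{diag}(t,-t)$&$s,t\in L$&\\
D3&$\R^6$&$J_2(a_1)\oplus J_2(a_2)\oplus J_2(a_3)$&$a\in L_3$&\\
D4&$\R^6$&$J_3(1)\oplus J_3(-1)$&&\\
D5&$\R^3\oplus\Lambda^2\R^3$&$\op{diag}(a)$&$a\in L_3$&\\
D6&$\n_3\oplus\n_3$&$\op{diag}(a)$&$a\in L_4'$&if $a_1=a_2$\\
D7&$\n_3\oplus\n_3$&$J_2(1)\oplus J_2(-1)$&&\\
D8&$\n_3\oplus\n_3$&$e_1,\dots,e_4\mapsto2e_1,\ e_6-e_2,\ -2e_3,\ e_4+e_5$&&
\end{tabular}
\end{table}

\subsection{Lattices and the Galois action on roots}\label{sec:arith}

For $x\in\g$, let $\delta(x)$ be the derivation that is $0$ on $\h$ and $\alpha(x)$ on $\g_\alpha$. The \emph{nilshadow} $\uu$ is the vector space $\g$ with the bracket $[x,y]-\delta(x)y+\delta(y)x$. It is nilpotent, and each $\delta(x)$ is a derivation of it. If $U$ is its simply-connected group, then $G$ is $U$ with the product
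\[
u*u'=u\cdot e^{\delta(\log u)}(u').
\]
See \cite{auslander} for this construction. The next two lemmas are the parts of Auslander's lattice criterion that we need.

\begin{lemma}\label{lem:nec}
Suppose $G$ has a lattice $\Gamma$, with image $\Delta$ in $G/N=\g/\n$. One can choose $\h$ and a rational form $\n_\Q$ so that the following hold.
\begin{enumerate}
\item[(i)] $\op{Ad}\Gamma$ preserves an additive lattice in $\n_\Q$. The subspaces $V$ and $\h\cap\n$ are rational.
\item[(ii)] On each quotient of two rational ideals of $\g$ inside $\n$, the Galois group permutes the characters $e^\alpha|_\Delta$, with their multiplicities. Their values are algebraic units. The roots in each Galois orbit add up to zero.
\item[(iii)] If $r=1$, there is $X\in\h\setminus\n$ with $\exp X\in\Gamma$ such that $\Q X\oplus\n_\Q$ is a rational form of $\uu$ preserved by $e^{\delta(X)}$.
\end{enumerate}
\end{lemma}

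\begin{proof}
By Thm.~\ref{thm:tools}, $\Delta$ is a lattice, and $\log(\Gamma\cap N)$ spans a $\Gamma$-invariant additive lattice and a rational form $\n_\Q$. Choose $\gamma=\exp X\in\Gamma$ with no root vanishing on $X$. Let $\h$ be the generalized kernel of $\ad X$. Then $\n=(\h\cap\n)\oplus V$ is the Fitting decomposition of the rational operator $\op{Ad}\gamma-1$. This proves (i).

On a quotient as in (ii), $\Gamma$ acts by invertible integer matrices, and the $e^\alpha$ are its composition factors. The product over an orbit takes positive rational unit values, so it equals $1$. Since $\Delta$ spans $\g/\n$, this proves (ii).

On $\n$, the semisimple part $e^{\delta(X)}$ of $\op{Ad}\gamma$ is rational. So is the logarithm $\ad X-\delta(X)$ of its unipotent part. This proves (iii).
\end{proof}

Thus each orbit of roots has at least two elements, and an orbit of size two is $\{\pm\alpha\}$. The Galois action commutes with negation, so an orbit of odd size contains no pair of opposite roots.

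\begin{lemma}\label{lem:suf}
Suppose $\uu$ has a rational form $\uu_\Q$ in which $\n$ is rational. Suppose $y_1,\dots,y_r\in\uu_\Q$ project to a basis of $\g/\n$, and each $e^{\delta(y_i)}$ preserves $\uu_\Q$ and has algebraic units as eigenvalues. Then $G$ has a lattice.
\end{lemma}

\begin{proof}
The commuting operators $e^{\pm\delta(y_i)}$ generate a ring that is finitely generated as a $\Z$-module. The module over this ring generated by the $y_i$ and a basis of $\n_\Q$ is an additive lattice in $\uu_\Q$. Its image in $\g/\n$ is $\bigoplus\Z y_i$. Its exponentials generate a lattice $\Gamma\subset U$ that is stable under $e^{\delta(\log\gamma)}$ for all $\gamma\in\Gamma$. So $\Gamma$ is also a discrete subgroup for the product $*$. It meets $N$ in a cocompact subgroup and has cocompact image in $G/N$, so it is cocompact.
\end{proof}

\begin{lemma}\label{lem:VV}
If $G$ has a lattice and $v\le5$, then $[V,V]\subseteq\h$.
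\end{lemma}

\begin{proof}
Suppose not. The subalgebra $\ee$ generated by $V$ is a rational ideal of $\g$. Some root occurs in $\ee^2$, so at least two do. As $\ee/\ee^2$ is a quotient of $V$, its dimension is $2$ or $3$.

If it is $3$, its weights form an orbit $\{\alpha_1,\alpha_2,\alpha_3\}$. Then $\ee^2/\ee^3$ contains some $-\alpha_i$, hence all three, and $v\ge6$.

If it is $2$, its weights are $\pm\alpha$, and $\ee^2/\ee^3$ has weight $0$. So $\ee^3\ne0$, and $\ee^3/\ee^4$ has weights $\pm\alpha$. There is no room for another orbit. Then no sum of two roots is a root, which is a contradiction.
\end{proof}

\subsection{The list of candidates}\label{sec:cand}

The longest case is that of two double roots. We treat it over an arbitrary quadratic extension, since Section \ref{sec:nil} needs it for $\C/\R$. Let $K=k(\iota)$ be a quadratic extension in characteristic $0$, with $\bar\iota=-\iota$.

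\begin{lemma}\label{lem:double}
Let $\uu$ be a nilpotent Lie algebra over $k$ with a grading $\uu_K=Q\oplus\h_K\oplus P$ in degrees $-1,0,1$. Suppose $\h\subset\uu$ has dimension $3$, $\dim P=2$, $Q=\bar P$, and $[\h,P]\ne0$. Then $\uu_K$ has a basis with $q_i=\bar p_i$ whose brackets are those of a row of Table \ref{C}, with $\alpha=0$ and the following adjustments.
\begin{itemize}
\item In C1--C10, $\bar x_i=x_i$. In C1--C9, $b_{11}$ is multiplied by $\iota$. In C10, all $b_{ij}$ are multiplied by $\iota$, and $\mu\in k\iota$.
\item In C11--C16, $\bar x_1=x_2$ and $\bar x_3=-x_3$. In C15, $b_{11}$ is multiplied by an element of $k^\times$.
\end{itemize}
All these data define Lie algebras over $k$. If $0\ne\alpha\in\h^*$ vanishes on $\h^2$ and $[P,Q]$, the basis can be chosen so that $\alpha$ is proportional to a form listed in the row.
\end{lemma}

\begin{proof}
By Engel's theorem, $P$ has a basis with $[x,p_1]=\nu(x)p_2$ and $[x,p_2]=0$. Here $\nu:\h\to K$ is nonzero and kills $\h^2$. Put $q_i=\bar p_i$ and $\nu'=\bar\nu$, and extend $\nu,\nu'$ linearly to $\h_K$. Put $b_{ij}=[p_i,q_j]$ and $b=b_{11}$. Then $\bar b_{ij}=-b_{ji}$.

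Since $\h^3=0$, we have $0=(\ad x)^2b=2\nu(x)\nu'(x)b_{22}$ for $x\in\h$. So $b_{22}=0$. The Jacobi identities on the triples $(x,p_i,q_j)$, $(p_1,p_2,q_j)$ and $(p_i,q_1,q_2)$ now say exactly that
\begin{equation}\label{eq:jac}
[x,b]=\nu(x)b_{21}+\nu'(x)b_{12},\qquad b_{21},b_{12}\in Z(\h_K),\qquad\nu(b_{21})=\nu'(b_{12})=0.
\end{equation}
The listed data satisfy these conditions, so they define Lie algebras.

\paragraph{Case 1: $\nu(\h)$ is a line over $k$.}
Rescale $p_2$ so that $\nu=\nu'$. Put $c=b_{21}+b_{12}$ and $d=b_{21}-b_{12}$. Then $b/\iota$, $c/\iota$ and $d$ lie in $\h$, and $[x,b]=\nu(x)c$.

If $c\ne0$, then $\h\cong\n_3$ and $\nu(b)=0$. Take $\nu(x_1)=1$, $x_2=b/\iota$ and $x_3=c/\iota$. The central element $d$ equals $\mu c$ with $\mu\in k\iota$, and $\alpha$ kills $x_2$ and $x_3$. This is C10.

If $c=0$, then $b$ is central in $\h_K$. Replacing $p_1$ by $p_1+t\iota p_2$, with $t\in k$, adds $td$ to $b/\iota$. So we may assume $b=0$ or $b/\iota\notin kd$. For abelian $\h$ there are three alternatives: $b=0$; $b\neq0=\nu(b)$; and $\nu(b)\ne0$. They give C1--C3 if $d=0$, and C4--C6 if $d\ne0$. Here we take the nonzero vectors among $b/\iota$ and $d/2$ as basis vectors and rescale $p_2$. For $\h\cong\n_3$ the center is a line, and we get C7--C9.

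If $\alpha$ is proportional to $\nu$, then $\nu(b)=0$. Otherwise we can choose $x_1,x_3\in\ker\alpha$, so that $\alpha$ is proportional to $\xi_2$; only C5 prevents this. These are the forms listed.

\paragraph{Case 2: $\nu(\h)=K$.}
Now $\nu$ and $\nu'$ are independent. Let $x_3=-\bar x_3$ span their common kernel, which contains $\h^2$. We shall choose $x_1$ and $x_2=\bar x_1$ dual to $\nu,\nu'$. If $\h$ is not abelian, we then rescale $x_3$ to equal $[x_1,x_2]$. By \eqref{eq:jac}, $b_{21}=[x_1,b]$ and $b_{12}=[x_2,b]$.

If $\nu(b)=0$, then $b\in kx_3$, which gives C11, C12, C14 and C15. When $\alpha(x_3)=0$ we have $\alpha=t\nu+\bar t\nu'$, and rescaling $p_2$ makes $t=1$. When $\alpha(x_3)\neq0$ we are in C11, and we choose $x_1\in\ker\alpha$.

If $\nu(b)\ne0$, rescale $p_2$ so that $\nu(b)=1$ and $\nu'(b)=-1$. Choose $y\in\h$ with $\nu(y)=1$, taking $y\in\ker\alpha$ if $\alpha(x_3)\ne0$. Then $x_1=(y+b)/2$ gives C13 or C16, with $\alpha$ as listed.
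\end{proof}

\begin{proof}[Proof of necessity in Prop.~\ref{prop:solv}(i)]
Use the rational structure of Lemma \ref{lem:nec}. We have $2\le v\le6$.

\paragraph{Case 1: $v=2$.}
The roots are $\pm\alpha$, and $z=[e_1,e_2]$ lies in $Z(\h)\cap\ker\alpha$. So we must classify the triples $(\h,\R z,\pm\alpha)$. The rows of Table \ref{A} are the nine nilpotent algebras of dimension $5$.

The flags shown are characteristic. They come from the upper central series, from the centralizers of $\h^2$ and $\h^3$, and in row 8 from the unique $4$-dimensional abelian ideal. Substitution in the brackets shows that $\op{Aut}\h$ induces on $\h/\h^2$ the whole stabilizer of the flag, with three exceptions. In row 4 it induces the symplectic similitudes. In rows 5 and 6, the diagonal entry at $x_4$, respectively $x_2$, must be the square of the entry at $x_1$. (In row 5, the map $x_1\mapsto x_1+tx_2$ lifts with $x_4\mapsto x_4-tx_3$.)

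In each row, the central lines inside $\h^2$ form at most one orbit, and so do those outside $\h^2$. This gives the listed $z$. Fixing $\R z$ adds a line to the flag in three situations: $\spn z$ if $z\notin\h^2$, $\spn{x_2}$ in row 8, and $\spn{x_1}$ in row 9. Otherwise it changes nothing. The orbit of $\pm\alpha$ is then determined by the first term of the flag on which $\alpha$ is nonzero. This yields Table \ref{A}.

\paragraph{Case 2: $v=3$.}
The roots form one orbit, so $[V,V]=0$ by Lemma \ref{lem:VV}. Hence $\g$ is determined by the map $\delta$ from $\h/\h^2$ to the traceless diagonal matrices. The algebra $\h$ is $\R^4$, $\n_3\oplus\R$ or $\n_4$. Its automorphisms induce on $\h/\h^2$, respectively, the full linear group, the stabilizer of $\spn{x_4}$, and the stabilizer of $\spn{x_2}$.

For $r=1$ this gives B1--B5, and $a\in L_3$ by Lemma \ref{lem:nec}. For $r=2$ it gives B6--B9. In B8 and B9 the remaining invariant is the line spanned by $\delta(x_4)$, respectively $\delta(x_2)$.

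In those two rows, $\Delta\cong\Z^2$ acts on the plane $\n/V$ through a discrete subgroup of a one-parameter unipotent group. So some nonzero element of $\Delta$ acts trivially. It is a multiple of $x_4$, respectively $x_2$. Therefore the line contains a vector of $L_3$.

\paragraph{Case 3: $v=4$ or $5$, with simple roots.}
This includes all of $v=5$, where the orbit sizes are $5$ or $3+2$. Now $\h$ is $\R^3$, $\n_3$ or $\R^2$, and its automorphisms induce the full linear group on $\h/\h^2$. If $[V,V]=0$, only the image of $\delta$ matters. Choosing $r$ independent elements of $\Delta$ on which no root vanishes gives B10--B13, B21 and B22.

Otherwise, by Lemma \ref{lem:VV}, the nonzero brackets in $V$ pair opposite roots and lie in $Z(\h)\cap\n$. For $v=5$ this forces orbits of sizes $3+2$ and $r=1$, which is B23.

For $v=4$ the roots are $\pm\alpha,\pm\beta$, and there are two brackets $z_1,z_2$. Either one of them vanishes, or they are nonzero and proportional, or they are independent. The last alternative requires $\h=\R^3$ and $r=1$. Rescaling root vectors gives B14 and B15 for $r=2$, and B16--B18 for $r=1$. In B16 the subspace $\spn{e_3,e_4}=V\cap Z(\n)$ is rational, so $s,t\in L$.

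\paragraph{Case 4: $v=4$, with double roots $\pm\alpha$.}
Here $r=1$. By Lemma \ref{lem:nec}(iii), $\uu$ is defined over $\Q$, and $\alpha$ is proportional to a rational linear form. The spaces $P=\g_\alpha$ and $Q=\g_{-\alpha}$ are conjugate over the real quadratic field $K=\Q(e^{\alpha(X)})$.

If $\h$ does not act on $P$ by scalars, apply Lemma \ref{lem:double}. Over $\R$, rescaling the $q_i$ (and $x_3$ in C5 and C6) removes the extra constant factors. Each entry of Table \ref{C} also has a $\Z$-grading of $\uu$, diagonal in the given basis, for which $\alpha$ is supported in degree $1$. So $\alpha$ can be rescaled at will, and $\g$ is an entry of Table \ref{C}. In C10, exchanging $P$ and $Q$ changes the sign of $\mu$, and $\mu\in\Q\iota$ is the stated condition.

Suppose instead that $\h$ acts by scalars on $P$, and hence on $Q$. Then $[P,Q]\subseteq Z(\h)\cap\ker\alpha$. The components of this bracket span a space $S$ of bilinear forms on $P\times Q$. If $\dim S\le1$, we get B10, B11, B16 or B17 with repeated eigenvalues.

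If $\dim S=2$, then $\h=\R^3$. A pencil of singular $2\times2$ matrices has a common left kernel or a common right kernel, but not both. This is impossible, because $P$ and $Q$ are conjugate. So $S$ is equivalent to $\spn{1,A}$ with $A$ non-scalar. The eigenvalues of $A$ are real and distinct, repeated, or non-real. These give B18 with $s=t$, B19 and B20.

\paragraph{Case 5: $v=6$.}
Now $\n=V$. The derivation $D=\ad X|_\n$ is invertible. Write $D=D_s+D_n$ for its Jordan decomposition; then $e^{D_s}$ and $D_n$ are rational.

If $\n$ is abelian, the Galois group permutes the Jordan blocks of each size, so no size occurs exactly once. The possible partitions of $6$ are $1^6$, $2^21^2$, $2^3$ and $3^2$. They give D1--D4.

Otherwise, no $\n^j/\n^{j+1}$ is a line, so $\dim\n/\n^2$ is $3$ or $4$. If it is $3$, then $\n^2/\n^3$ has dimension $3$, as in Lemma \ref{lem:VV}. This is D5.

If it is $4$, then $\n^2$ is central, with eigenvalues $\pm c$. The bracket is given by two $2$-forms $\omega_\pm$ on $\n/\n^2$, conjugate over $K=\Q(e^c)$. As $D$ is traceless on $\n/\n^2$ and $c\neq0$, we have $\omega_\pm\wedge\omega_\pm=0$. If also $\omega_+\wedge\omega_-=0$, their common linear factor would give a rational invariant quotient of dimension $1$. So the kernels of $\omega_\pm$ are complementary conjugate planes. Thus $\n\cong\n_3\oplus\n_3$ and $D_s=\op{diag}(a)$ with $a\in L_4'$.

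If $D_n=0$, this is D6. In general $D_n$ kills $\n^2$ and preserves both planes modulo $\n^2$. Its restrictions to the two planes are conjugate, so their components vanish together. A nonzero component from the first plane to itself requires $a_1=a_2=c/2$. A nonzero component from that plane to $\n^2$ requires $\{a_1,a_2\}=\{2c,-c\}$. These exclude each other. Rescaling $X$ and the generators gives D7 and D8.
\end{proof}

\subsection{The existence of lattices}\label{sec:latt}

\begin{proof}[Proof of sufficiency in Prop.~\ref{prop:solv}(i)]
In each case we give a rational form to which Lemma \ref{lem:suf} applies. In Tables \ref{A} and \ref{B}, the $x_i$ are taken to be rational.

\paragraph{Table \ref{B} with $[V,V]=0$.}
The conditions on $a$ and $a'$ say that $V$ has a rational form, a product of number fields, on which $e^a$ and $e^{a'}$ act by units. For the full rows, take a totally real field of degree $v$. By Dirichlet's theorem it has $v-1$ independent totally positive units, as in \cite[\S5.3]{geng2}. In B8 and B9, use the field $\Q(e^{a_1})$ and let $e^{a_1}$ be one of the two units.

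\paragraph{Table \ref{A} and the rest of Table \ref{B}.}
Let $F$ be a commutative $\Q$-algebra and $\tau\in F$. The matrix $\left(\begin{smallmatrix}0&-1\\1&\tau\end{smallmatrix}\right)$ preserves $\det:F^2\times F^2\to F$. Take $V_\Q=F^2$, with bracket $\det$ followed by a rational linear map $F\to\h$, as follows.
\begin{itemize}
\item Table \ref{A}: $F=\Q$ and $\tau=3$. For B14 and B15 take two copies, acted on separately.
\item B16--B18: $\tau=(2\cosh s,2\cosh t)$ lies in a rational form $F$ of the algebra $\R\times\R$, with $F=\Q\times\Q$ in B16. The linear map is the first projection, the trace, and an injection, respectively.
\item B19 and B20: $F=\Q[T]/(T^2)$ and $F=\Q(i)$, with $\tau=3$.
\item B23: $F=\Q$ and $\tau=2\cosh s$, together with the abelian summand $\Q(e^{a_1})$.
\end{itemize}
The choice $\tau=3$ multiplies the tabulated roots by a positive constant. This does not change $\g$, because each $\h$ has a positive grading that is diagonal in its basis.

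\paragraph{Table \ref{C}.}
Take the rational form of Lemma \ref{lem:double} for a real quadratic field $K$, with $\mu\in K$ in C10. Let $\epsilon>1$ be a unit of $K$ of norm $1$. Rescale $\alpha$ so that it takes the value $\log\epsilon$ on a rational vector $y$. Then $e^{\delta(y)}$ acts by $\epsilon$ on $P$ and by $\bar\epsilon$ on $Q$, so it is rational.

\paragraph{Table \ref{D}.}
For D1--D4, take sums of spaces $F^m$ over number fields $F$, with $e^{D_s}$ acting by a unit and $D_n$ by $J_m(0)$. For D5, take the free $2$-step nilpotent algebra on a cubic field. For D6--D8, take the Heisenberg algebra $Kx_1+Kx_2+Kx_3$ over a real quadratic field, regarded as an algebra over $\Q$.
\begin{itemize}
\item In D6, $e^{D_s}$ is the companion matrix of $(T-e^{a_1})(T-e^{a_2})$.
\item In D7, $e^{D_s}=\op{diag}(\epsilon,\epsilon)$ on the generators, and $D_n(tx_1)=tx_2$.
\item In D8, $e^{D_s}=\op{diag}(\epsilon^2,\epsilon^{-1})$ on the generators, and $D_n(tx_2)=\bar tx_3$.
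\end{itemize}
Here $\epsilon$ is as above, and in D4, D7 and D8 the derivation has been rescaled.
\end{proof}

\subsection{Maximality and distinctness}\label{sec:dist}

\begin{proof}[Proof of Prop.~\ref{prop:solv}(ii)]
We first give circles for the marked entries. In Table \ref{A}, use $R_{45}$ or $R_{12}$ in rows 1 and 2, $R_{34}$ in row 4, and $R_{23}+R_{45}$ in row 8. The entries B1, B2, B6, B10 and C1 with $\alpha=\xi_1$ have a direct factor $\R^2$ or $\n_3$. In B11, B17, D1 and D6, rotate a plane in a root space, together with the dual plane in B17. In B20, multiply $\spn{e_1,e_3}\cong\C$ and $\spn{x_2,x_3}\cong\C$ by $e^{i\theta}$.

For the converse, decompose $\op{der}\g$ under $\ad\h$. Since $\h$ acts trivially on $\op{der}\g/\ad\g$, each derivation is $D_0+\ad w$, where $w\in V$ and $D_0$ preserves $\h$ and each root space. The ideal $\ad\n$ of $\op{der}\g$ consists of nilpotent operators, so $\ad w$ does not affect the eigenvalues. Taking the trace of $[D_0,\ad x]=\ad D_0x$ on each root space shows that $D_0\h\subseteq\h\cap\n$. It remains to find complete $D_0$-invariant flags.

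In Table \ref{A} the root spaces are lines. In each unmarked entry, the flag of Case 1 and $\ker\alpha$ give a complete flag in $\h/\h^2$. So the eigenvalues on $\h$ are real.

Next consider the multiple root spaces in Tables \ref{B} and \ref{C}. In B16, B18 and B19, the nonzero vectors whose bracket with the opposite root space has least rank form one or two lines. In Table \ref{C}, the lines $\R p_2$ and $\R q_2$ are invariant.

In the unmarked entries of these two tables, $\h\cap\n$ also has a complete invariant flag. When $v=3$ it comes from characteristic ideals of $\h$. Otherwise $\dim\h\cap\n\le2$. When this dimension is $2$, an invariant line is supplied by $\h^2$, by the bracket of an invariant line with a root space, by $[V,V]$, or by $\ker\alpha\cap\ker\nu$.

In Table \ref{D}, $D_0$ commutes with $D$. In the unmarked entries of D1--D5, no two Jordan blocks of $D$ have the same size and eigenvalue. So every operator commuting with $D$ has real eigenvalues. In D6--D8 the same argument applies to each of the two invariant planes in $\n/\n^2$.
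\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:solv}(iii)]
An isomorphism can be assumed to preserve $\h$, and it then permutes the root spaces. The distinctions that produced Tables \ref{A}, \ref{B} and \ref{D} are invariants of this structure. Within a family, an isomorphism preserves $\delta(\h)$, the Jordan block sizes, the brackets between root spaces, and the distinguished line in B8 and B9. This leaves only the stated changes of parameter. Each is realized by changing the basis of $\h$ and permuting and rescaling the basis of $V$.

The entries of Table \ref{C} are separated by the following invariants: the algebra $\h$; the dimensions of $\spn{\nu,\nu'}$, $[P,Q]$ and $[p_2,Q]+[P,q_2]$; whether $\nu$ kills $[P,Q]$; and whether $\alpha\in\spn{\nu,\nu'}$. In C10, once $\nu=\nu'$, the ratio $b_{21}:b_{12}$ is determined up to exchanging $P$ and $Q$. So $|\mu|$ is an invariant.
\end{proof}

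Each of the $22$ families has infinitely many distinct unmarked members. The logarithms of the totally positive units of a totally real field of degree $d$ form a lattice of rank $d-1$. This contains infinitely many lines with distinct coordinates if $d\ge3$, and infinitely many planes if $d\ge4$. The set $L$ is closed under positive integer multiples, which handles the rows involving $s$. For D6 take $a=(s,ns,-s,-ns)$, and for C10 take $\mu=n\sqrt2$.

\section{The case of trivial isotropy: nilpotent groups}\label{sec:nil}

We start from the known classification. The list in dimension $7$ is reproduced in \cite{cf}.

\begin{thm}[Morozov \cite{morozov}, Gong \cite{gong}]\label{thm:gong}
The real nilpotent Lie algebras of dimension $7$ are the following:
\begin{itemize}
\item the nine algebras $\h\oplus\R^2$ with $\dim\h=5$, together with $\n_3\oplus\n_3\oplus\R$ and $\n_3\oplus\n_4$;
\item the $24$ algebras $\mathfrak l\oplus\R$ with $\mathfrak l$ indecomposable;
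\item $140$ isolated indecomposable algebras, and the nine families of Table \ref{F}.
\end{itemize}
Those outside the families have rational structure constants. Two algebras in this list are isomorphic exactly when they lie in the same family and have the same $I(\lambda)$. For the six families with no subscript, $I(\lambda)$ is also a complete invariant over $\C$, for complex $\lambda$.
\end{thm}

\begin{table}[htbp]\centering\small
\caption{Indecomposable nilpotent algebras of dimensions $6$ and $7$, each with a derivation that generates a circle. The labels are Gong's.}\label{E}
\begin{tabular}{lll}
&algebra&derivation\\\hline
&$(0,0,0,0,12,15+34)$&$R_{34}$\\
&$(0,0,0,0,13-24,14+23)$&$R_{12}+R_{56}$\\
&$(0,0,0,0,12,14+23)$&$R_{12}-R_{34}$\\
&$(0,0,0,12,13,23)$&$R_{23}+R_{45}$\\
&$(0,0,0,12,13,24+35)$&$R_{23}+R_{45}$\\
&$(0,0,12,13,23,14+25)$&$R_{12}+R_{45}$\\
&$(0,0,12,0,13+24,14-23)$&$R_{12}-R_{56}$\\\hline
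$17$&$(0,0,0,0,0,0,12+34+56)$&$R_{56}$\\
$27A$&$(0,0,0,0,0,12,14+35)$&$R_{35}$\\
$27B$&$(0,0,0,0,0,12+34,15+23)$&$R_{13}+R_{67}$, and $x_2\mapsto2x_4+2x_5$,\\
&&\quad $x_4\mapsto-x_2$, $x_5\mapsto-x_2$\\
$37A$&$(0,0,0,0,12,23,24)$&$R_{34}+R_{67}$\\
$37B_1$&$(0,0,0,0,12-34,13+24,14)$&$R_{23}+R_{56}$\\
$37C$&$(0,0,0,0,12+34,23,24)$&$R_{34}+R_{67}$\\
$37D$&$(0,0,0,0,12+34,13,24)$&$R_{13}+R_{24}$\\
$37D_1$&$(0,0,0,0,12-34,13+24,14-23)$&$R_{23}+R_{56}$\\
$137A_1$&$(0,0,0,0,13+24,14-23,15+26)$&$R_{12}+2R_{34}+R_{56}$\\
$137B_1$&$(0,0,0,0,13+24,14-23,15+26+34)$&$R_{12}+2R_{34}+R_{56}$\\
$147A_1$&$(0,0,0,12,13,0,16+24+35)$&$R_{23}+R_{45}$\\
$157$&$(0,0,12,0,0,0,13+24+56)$&$R_{56}$\\
$247A$&$(0,0,0,12,13,14,15)$&$R_{23}+R_{45}+R_{67}$\\
$247F_1$&$(0,0,0,12,13,24-35,25+34)$&$R_{23}+R_{45}+2R_{67}$\\
$247P_1$&$(0,0,0,12,13,23,24+35)$&$R_{23}+R_{45}$\\
$257J_1$&$(0,0,12,0,0,13+14+25,15+23)$&$R_{12}+R_{67}$, and $x_4\mapsto x_5\mapsto2x_3-4x_4$\\
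$257K$&$(0,0,12,0,0,13,23+45)$&$R_{45}$\\
$1457A$&$(0,0,12,13,0,0,14+56)$&$R_{56}$\\
$1457B$&$(0,0,12,13,0,0,14+23+56)$&$R_{56}$\\
$2457L_1$&$(0,0,12,13,23,14-25,15+24)$&$R_{12}+R_{45}+2R_{67}$\\\hline
$1357QRS_1(-1)$&see Table \ref{F}&$R_{12}-R_{56}$
\end{tabular}
\end{table}

\begin{table}[htbp]\centering\small
\renewcommand{\arraystretch}{1.3}
\caption{Gong's one-parameter families.}\label{F}
\begin{tabular}{llll}
&algebra&range&$I(\lambda)$\\\hline
$147E$&$(0,0,0,12,23,-13,-15+\lambda\,26+(1-\lambda)34)$&$\lambda\ne0,1$&$\frac{(1-\lambda+\lambda^2)^3}{\lambda^2(1-\lambda)^2}$\\
$147E_1$&$(0,0,0,12,23,-13,\lambda(25-16)+2(26-34))$&$\lambda>1$&$(4-\lambda^2)^3/\lambda^4$\\
$1357M$&$(0,0,12,0,13+24,14,15+\lambda\,26+(1-\lambda)34)$&$\lambda\ne0$&$\lambda$\\
$1357N$&$(0,0,12,0,13+24,14,15+\lambda\,23+34+46)$&&$\lambda$\\
$1357S$&$(0,0,12,0,13,23+24,15+16+25+\lambda\,26+34)$&$\lambda\ne1$&$\lambda$\\
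$1357QRS_1$&$(0,0,12,0,13+24,14-23,15+\lambda\,26+(1-\lambda)34)$&$\lambda\ne0$&$\lambda/(1+\lambda^2)$\\
$12457N$&$(0,0,12,13,23,15+24,14+\lambda\,25+16+26+34-35)$&&$\lambda/(1+\lambda^2)$\\
$12457N_2$&$(0,0,12,13,23,-14-25,15+16+24+\lambda\,25-35)$&$\lambda\ge0$&$\lambda^2$\\
$123457I$&$(0,0,12,13,14+23,15+24,16+\lambda\,25+(1-\lambda)34)$&&$\lambda$
\end{tabular}
\end{table}

By Prop.~\ref{prop:max} and Thm.~\ref{thm:tools}(i), we must decide which of these algebras are circle-free and which have rational forms. The next two propositions do so. Since $24-7=17$ and $140-20=120$, they complete the proof of Thm.~\ref{thm:main}.

\subsection{Maximality}

\begin{prop}\label{prop:circle}
A nilpotent Lie algebra of dimension $7$ has a circle of automorphisms if and only if it is one of the following:
\begin{enumerate}
\item[(i)] one of the first eleven algebras of Thm.~\ref{thm:gong};
\item[(ii)] one of the $28$ algebras of Table \ref{E}, with a summand $\R$ added to those of dimension $6$;
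\item[(iii)] $147E(\frac12)$ or a member of $147E_1$.
\end{enumerate}
\end{prop}

The algebras in (iii) are best described by matrices. For a traceless $3\times3$ matrix $A\neq0$, let $\g_A=\R^3\oplus\Lambda^2\R^3\oplus\R$, with
\[
[u,u']=u\wedge u',\qquad[u,u'\wedge u'']=\det(Au,u',u'').
\]
The triple bracket recovers $A$, so the $\g_A$ are classified by $A$ up to similarity and scale. Reading off the brackets, $147E(\lambda)$ has $A=\op{diag}(-1,\lambda,1-\lambda)$. For $147E_1(\lambda)$, the eigenvalues of $A$ are $-2$ and $1\pm\sqrt{1-\lambda^2}$.

\begin{proof}[Proof of Prop.~\ref{prop:circle}]
The algebras in (i) have a direct factor $\R^2$ or $\n_3$. Table \ref{E} gives the circles for (ii). In (iii), $A$ commutes with a circle in $\op{SL}(3,\R)$.

By Thm.~\ref{thm:gong}, (i) and (ii) consist of $39$ distinct algebras, none of which is in (iii). So it suffices to show that \emph{at most $39$} algebras outside (iii) have a circle.

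Given a circle, write $\g=\h\oplus V$, where $\h$ is now its fixed subalgebra and $V$ is the invariant complement. Choose the circle so that $\dim V$ is least. Refine the lower central series to a flag of invariant ideals with irreducible quotients. This splits $\g$ into an ordered list of fixed lines and invariant planes $V_1,V_2,\dots$, such that every bracket with a summand lies in the later summands.

Since $[V_i,V_i]\subseteq\h$, the only possible component of the bracket $V\times V\to V$ is $V_1\times V_2\to V_3$. If there is no such component, the isotypic parts of $V$ can be rotated separately. Then $V$ is isotypic, by minimality.

\paragraph{Case 1: $\dim V=2$ (at most $18$ algebras).}
Here $[\h,V]=0$, and $[V,V]=\R z$ is central. Table \ref{A} lists the $20$ possible pairs $(\h,\R z)$. Two of them, $z=x_2$ in row 1 and $z=x_3$ in row 2, give algebras with a factor $\R^2$. These already occur with $z=0$.

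\paragraph{Case 2: $\dim V=4$ (at most $14$ algebras outside (iii)).}
Now $V\cong\C^2$ is isotypic. Suppose first that $[\h,V]=0$. The bracket $V\times V\to Z(\h)$ is given by a space $S$ of Hermitian forms. By minimality, $S$ is not simultaneously diagonalizable. So $\dim S$ is $2$ or $3$, and $\h$ is abelian. The group $\op{SL}(2,\C)$ acts on Hermitian forms as $\op{SO}(1,3)^0$. It has three orbits of planes, one of them diagonal, and three orbits of hyperplanes. This gives at most $5$ algebras.

If $[\h,V]\ne0$, apply Lemma \ref{lem:double} to $\C/\R$.
\begin{itemize}
\item C1 and C3 have a factor $\R^2$, contrary to minimality.
\item C11, C12, C14 and C15 have a second circle, with weight $1$ on $p_1,x_2$, weight $-1$ on $q_1,x_1$, and weight $0$ elsewhere. Its fixed subalgebra is central, so these algebras have just been counted.
\item C10 is $\g_A$, with generators $x_1,p_1,q_1$. Here $A$ is semisimple with eigenvalues $-2$ and $1\pm\mu$, where $\mu\in i\R$. These are the algebras in (iii).
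\end{itemize}
The nine remaining rows give one algebra each.

\paragraph{Case 3: $\dim V=6$ and $[V,V]\subseteq\h$ (at most $1$ algebra).}
Here $\h=\R x$ and $V\cong\C^3$. The brackets are given by the nilpotent complex-linear operator $E=\ad x$ and a Hermitian form $H$. The Jacobi identity gives $H(p,w)Ep'=H(p',w)Ep$.

If $E=0$, diagonalizing $H$ contradicts minimality. If $E$ and $H$ are both nonzero, the identity shows that $\ker E$ has dimension $2$ and is the radical of $H$. A line in $\ker E$ other than $\op{im}E$ is then a direct factor, again contradicting minimality. So $H=0$, and by minimality $E$ is a single Jordan block.

\paragraph{Case 4: $\dim V=6$ and $[V,V]\not\subseteq\h$ (at most $6$ algebras).}
Again $\h=\R x$. Choose weight vectors $p_i\in V_i\otimes\C$ with $[p_1,p_2]=p_3$. The weight of $[p_1,\bar p_2]$ shows that it has no component in $V$. If the only other nonzero brackets are the $[p_i,\bar p_i]$, then the weights $(0,1,1)$ define a circle with smaller $V$. So two weights agree up to sign, and there are two possibilities.

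\emph{The weights of $p_1,p_2,p_3$ are proportional to $1,1,2$.} Up to conjugation, the other brackets are $[x,p_1]=\nu p_2$, the $[p_i,\bar p_j]\in\C x$ with $i,j\le2$, and $[p_3,\bar p_3]$. The last vanishes, by the Jacobi identity on $(p_1,p_2,\bar p_3)$. If $\nu=0$, diagonalizing the Hermitian form on $\spn{p_1,p_2}$ contradicts minimality. So $x$ precedes $V_2$, and all $[p_2,\bar p_j]$ vanish. After rescaling, $\nu=1$ and $[p_1,\bar p_1]\in\{0,ix\}$. This gives two algebras.

\emph{There are vectors $p,s,p'$ of weights proportional to $1,2,1$, with $[s,\bar p]=p'\in V_3\otimes\C$.} The other brackets are $[x,p]=\nu p'$ and
\[
[p,\bar p],\quad[p',\bar p],\quad[p',\bar p'],\quad[s,\bar s]\quad\in\C x.
\]
The Jacobi identity on $(s,\bar p,\bar p')$ gives $[p',\bar p']=0$.

If $\nu\ne0$, then $x$ precedes $V_3$, so $[p',\bar p]=0$. The Jacobi identity on $(s,\bar s,p)$ gives $[s,\bar s]=0$. Rescaling $x$ and then $s$ makes $[p,\bar p]\in\{0,ix\}$ and $\nu=1$. This gives two algebras.

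If $\nu=0$, then $[p',\bar p]\ne0$ by minimality. Adding a multiple of $p'$ to $p$ makes $[p,\bar p]=0$. Rescaling $x$ and then $p$ makes $[s,\bar s]\in\{0,ix\}$ and $[p',\bar p]=x$. This gives two more.

\medskip
The total is at most $18+14+1+6=39$.
\end{proof}

\subsection{The existence of lattices}

\begin{prop}\label{prop:rational}
An algebra in Table \ref{F} has a rational form if and only if $I(\lambda)\in\Q$.
\end{prop}

\begin{proof}
The algebra $\g_A$ has a rational form exactly when a nonzero multiple of $A$ is similar to a rational matrix. In $147E$ and $147E_1$, the matrix $A$ is semisimple, with characteristic polynomial $T^3-uT+w$ and $w\ne0$. The number $j=u^3/w^2$ is unchanged by scaling, and it equals $I(\lambda)$ and $I(\lambda)/4$, respectively. Scaling turns the polynomial into $T^3-jT+j$, or into $T^3+1$ if $u=0$. This settles these two families.

\paragraph{Necessity.}
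A complex Lie algebra with a rational form is isomorphic to its conjugate under every automorphism of $\C$. So in a family with no subscript, $I(\lambda)$ is fixed by $\op{Aut}\C$ and is rational. The other two families reduce to these over $\C$.

For $1357QRS_1(\lambda)$ with $\lambda\ne\pm1$, put $t=(1+\lambda)/(1-\lambda)$. Use
\[
x_1+ix_2,\qquad t(x_1-ix_2),\qquad t(x_4-ix_3)
\]
in place of the generators $x_1,x_2,x_4$. The brackets become those of $1357S(t^2)$. So $t^2\in\Q$, and hence $I(\lambda)\in\Q$.

Let $\g(a,b)$ be $12457N$ with $14+\lambda\,25$ replaced by $a\,14+b\,25$. For $a\neq0$, scaling the generators gives $\g(a,b)\cong12457N(b/a)$. In $12457N_2(\lambda)$, the generators $x_1\pm ix_2$ give $\g(\frac\lambda2-i,\frac\lambda2+i)$. So $a/b+b/a=2(\lambda^2-4)/(\lambda^2+4)$ is rational, and hence $\lambda^2\in\Q$.

\paragraph{Sufficiency.}
Only irrational $\lambda$ need attention, and then $K=\Q(\lambda)$ is real quadratic. It is enough to find a semilinear involution of the algebra over $K$, since its fixed points are a rational form.

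For $12457N_2$, we have $\bar\lambda=-\lambda$. Negate $x_1,x_3,x_5,x_6$ and fix the other basis vectors.

In the other two families $\bar\lambda=1/\lambda$. Put $b=1+\lambda$ and $a=\bar b$, so that $b/a=\lambda$. For $12457N\cong\g(a,b)$, exchange $x_1\leftrightarrow x_2$ and $x_4\leftrightarrow-x_5$, and negate $x_3,x_6,x_7$. For $1357QRS_1$, rescale $x_7$ so that the last entry is $a\,15+b\,26+(a-b)34$. Then exchange $x_1\leftrightarrow x_2$ and $x_5\leftrightarrow x_6$, negate $x_3$, and fix $x_4$ and $x_7$.
\end{proof}

\section{Trivial isotropy in arbitrary dimension}\label{sec:univ}

\begin{defn}[\textbf{Patterns}]\label{defn:pattern}
Let $\g$ be circle-free. Let $\ft$ be a maximal abelian algebra of diagonalizable derivations; it is unique up to conjugacy. The \emph{pattern} of $\g$ consists of the weights of $\ft$ on $\g$ with their multiplicities, and the set of pairs of weights whose weight spaces have nonzero bracket. It is taken up to linear isomorphism and can be written with integer vectors.
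\end{defn}

We encode equations by point-line configurations. This idea goes back to von Staudt, and underlies Mn\"ev's universality theorem \cite{mnev} and Sturmfels' work on realizability over $\Q$ \cite{sturmfels}. The additional step is to make the Jacobi identity impose the incidences.

\begin{proof}[Proof of Thm.~\ref{thm:univ}]
~
\paragraph{Step 1: From equations to incidences.}
We build a labelled system of points and lines in the projective plane. Start with four points and six lines, each line containing a different pair of the points and neither of the other two. This forces the four points to be a projective frame. Normalize them to be $(0,0)$, $(1,1)$ and the points at infinity of the axes. Joins and intersections then give the line $y=1$ and the points $(1,0)$ and $(0,1)$. Add points $(t_1,0),\dots,(t_m,0)$ on the $x$-axis and off the line at infinity.

Let $\infty_t$ be the point at infinity of the line through $(0,1)$ and $(t,0)$. The vertical line through $(s,0)$ gives $(s,1)$, and the line from $(s,1)$ to $\infty_t$ meets the $x$-axis at $(s+t,0)$. The line from $(s,0)$ to $\infty_1$ gives $(0,s)$, and the line from $(0,s)$ to $\infty_t$ meets the $x$-axis at $(st,0)$. For all $s$ and $t$, each step joins two distinct points or intersects two distinct lines.

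Write $f=f_+-f_-$, where $f_\pm$ have nonnegative coefficients. Construct $(f_\pm(t),0)$, and require one to lie on the vertical line through the other. We now have points $u_1,\dots,u_N$ and lines $\ell_1,\dots,\ell_{N'}$, with some incidences prescribed and some forbidden. Over $\R$ or $\C$, the realizations up to projective equivalence correspond bijectively to the zeros $t$ of $f$. Their homogeneous coordinates are integer polynomials in $t$.

Decide the remaining incidences in all possible ways. This gives finitely many incidence relations $\mathcal I$, and each zero realizes exactly one of them.

\paragraph{Step 2: From incidences to patterns.}
Fix $\mathcal I$. Take symbols $a_1,\dots,a_N,c_1,\dots,c_{N'}$, and also call them $g_1,\dots,g_{N+N'}$ in that order. Let $\omega,\gamma_k,\tau_k$ be independent weights. Form a graded space from a $3$-dimensional space $W$ of weight $\omega$ and the following vectors, whose weights are all distinct.
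\begin{center}
\begin{tabular}{l|ccccc}
vector&$g_k$&$b_i$&$d_j$&$m_{ij}$, $(i,j)\notin\mathcal I$&$e_{k,s}$, $0\le s\le k+1$\\\hline
weight&$\gamma_k$&$\omega-\gamma_i$&$\omega+\gamma_{N+j}$&$\gamma_i+\gamma_{N+j}$&$\tau_k+s\gamma_k$
\end{tabular}
\end{center}
The pattern of $\mathcal I$ declares exactly the following brackets to be nonzero:
\begin{gather*}
[a_i,b_i]=u_i,\qquad[c_j,w]=\ell_j(w)d_j\quad(w\in W),\\
[c_j,a_i]=m_{ij},\qquad[m_{ij},b_i]=r_{ij}d_j,\qquad[g_k,e_{k,s}]=e_{k,s+1}\quad(s\le k).
\end{gather*}
Any bracket with this pattern takes the displayed form after the $m_{ij}$ and $e_{k,s}$ are rescaled, with $u_i\in W$, $\ell_j\in W^*$ and the scalars $r_{ij}$ all nonzero.

The Jacobi identity is nontrivial only on the triples $(a_i,b_i,c_j)$. There it says that $\ell_j(u_i)=0$ for $(i,j)\in\mathcal I$, and that $\ell_j(u_i)=r_{ij}$ otherwise. So these Lie algebras come exactly from the realizations of $\mathcal I$. Write $\g(t)$ for the algebra belonging to the zero $t$. It is nilpotent, because $\gamma_k=\tau_k=1$, $\omega=2$ defines a positive grading.

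\paragraph{Step 3: Maximality and distinctness.}
Let $\ft$ be the torus of derivations defined by the grading. A derivation commuting with $\ft$ has the four frame points as eigenvectors in $W$, so it is scalar on $W$. It is then determined by its eigenvalues on $W$, the $g_k$ and the $e_{k,0}$, so it lies in $\ft$. Thus $\ft$ is a maximal torus, over $\C$ as well as over $\R$.

The labels of the weights can be recovered from the algebra. The only multiple weight is $\omega$. Up to scale, $g_k$ is the only weight vector whose adjoint has nonzero $(k+1)$st power and zero $(k+2)$nd power. Likewise $e_{k,0}$ is the only weight vector not killed by $(\ad g_k)^{k+1}$.

So the Weyl group of $(\op{Aut}\g(t)_\C)^0$ is trivial, and this group is solvable. For real $t$, the derivation algebra is therefore the sum of $\ft$ and an ideal of nilpotent operators. Hence $\g(t)$ is circle-free and has the prescribed pattern.

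Maximal tori are conjugate, so any complex isomorphism $\g(t)\to\g(t')$ can be made to preserve the labelled weight spaces. Its restriction to $W$ is a projective equivalence of the configurations. Therefore $t=t'$.

\paragraph{Step 4: Lattices.}
If $t$ is rational, then $\g(t)$ has rational structure constants. If $\g(t)$ has a rational form, then $\g(\sigma t)\cong\g(t)$ over $\C$ for all $\sigma\in\op{Aut}\C$, so $t$ is rational by Step 3. With Thm.~\ref{thm:tools}(i) and Prop.~\ref{prop:max}, this proves (i).

An algorithm as in (ii) would now decide whether $f$ has a rational zero. By \cite{openai}, and also by \cite{bb}, no such algorithm exists.
\end{proof}

\begin{rmk}
There is also an obstruction in one fixed dimension. Bhargava and Burungale \cite{bb} prove that $\Z$ is Diophantine in $\Q$. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{mat}, there is then an $f$ whose rational zeros have first coordinates forming a non-computable set of integers. A finite union of computable sets is computable. So for some single pattern, the values of the isomorphism invariant $t_1$ on the maximal model geometries with that pattern form a non-computable set.
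\end{rmk}

\end{document}
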